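\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The constrained Morse index and robust stability of standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standing wave of a nonlinear Schr\"odinger equation is orbitally stable when the Hessian of the energy, constrained to fixed mass and taken modulo phase, is positive definite. We prove a converse on smooth bounded domains in two and three dimensions. A real standing wave that fails this test, and in particular any sign-changing one, can be made orbitally unstable by an arbitrarily $C^\infty$-small change of the domain and of the (spatially dependent) nonlinearity. This holds even if every nearby wave is spectrally stable. The constrained Morse index and nullity therefore decide exactly which waves are robustly stable. The proof uses the second term in Weyl's law to create resonances among high frequencies, and uses these to cancel the nonlinear detuning of a mode of negative energy.
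\end{abstract}

\maketitle

\section{Introduction}

We study standing waves $\psi=e^{-i\omega t}\phi(x)$ of the Dirichlet problem
\begin{equation}\label{nls}
-i\frac{\p\psi}{\p t}=\Delta\psi+f(x,|\psi|^2)\psi\quad\text{in }\Omega,\qquad \psi|_{\p\Omega}=0 .
\end{equation}
The profile is taken to be real, and solves
\begin{equation}\label{stat}
\Delta\phi+f(x,\phi^2)\phi+\omega\phi=0,\qquad \phi|_{\p\Omega}=0 .
\end{equation}
The linearized flow is governed by
\[
L_-=-\Delta-f(x,\phi^2)-\omega,\qquad L_+=L_--2f_s(x,\phi^2)\phi^2,
\]
where $s$ denotes the second argument of $f$. The wave is \emph{spectrally stable} if the system $L_+u=-\nu v$, $L_-v=\nu u$ has no eigenvalue with $\re\nu>0$. Fixing the mass and factoring out the phase leads to the space $L^2_c=\{\phi\}^\perp\subset L^2(\Omega)$. We write $\cL_\pm$ for the selfadjoint operators obtained by restricting the quadratic forms of $L_\pm$ to $L^2_c$, and $n(\cL_\pm)$ for their Morse indices. Cox and Marzuola \cite{CM} studied such constrained indices through the Maslov index and conjugate points. Our aim is to determine how much they say about the nonlinear flow.

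Two implications are classical. If both $\cL_\pm$ are positive definite, the wave is orbitally stable \cite{GSS,W}. If they are invertible and $n(\cL_+)\neq n(\cL_-)$, there is a real unstable eigenvalue \cite{G,J}; see also \cite{AW} for positive waves. Neither statement applies when $n(\cL_+)=n(\cL_-)>0$. In that case the spectrum may be purely imaginary, with some modes of negative energy \cite{CPV,KKS}. Small excited states are typically of this kind.

On $\R^n$ one expects a mode of negative energy to grow by emitting radiation. Cuccagna \cite{C} proved this under spectral hypotheses and a Fermi golden rule; see also \cite{KPS}. On a bounded domain the spectrum is discrete and nothing radiates. Moreover, some excited states really are stable. This is so for the linear equation \cite[\S8.1]{O}, and for the integrable defocusing cubic equation on an interval \cite{GP}. We show that in two and three dimensions stability of this kind never survives all small perturbations of the problem.

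\begin{hyp}\label{hyp}
$\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded connected domain with $C^\infty$ boundary, $f\in C^\infty(\overline\Omega\times\R)$ is real, and $\phi\in C^\infty(\overline\Omega)$ is a real, nonzero solution of \eqref{stat}.
\end{hyp}

Fix such a triple $(\Omega,f,\phi)$ and a number $S>\max\phi^2$. Let $\cM$ be the set of triples $(\Omega',f',\phi')$ that satisfy Hypothesis~\ref{hyp} with the same $\omega$, together with a diffeomorphism $\chi\colon\overline\Omega\to\overline{\Omega'}$, such that $\max\phi'^2<S$ and $f'(\chi(x),s)=f(x,s)$ for $|s|\ge S$. We give $\cM$ the $C^\infty$ topology on $\chi$ and on the pullbacks of $f'$ and $\phi'$. Thus the nonlinearity is never changed at large amplitude.

Solutions of \eqref{nls} are always continuous in time with values in $H^2\cap H^1_0$. Put
\[
d(\psi)=\inf_{\theta\in\R}\|\psi-e^{i\theta}\phi\|_{L^2}.
\]
We call the wave \emph{unstable} if there is $\epsilon_0>0$ with the following property. For every $\delta>0$, some solution with the same mass as $\phi$ and with $\|\psi(0)-\phi\|_{H^2}\le\delta$ satisfies $d(\psi(t))\geq\epsilon_0$ at some time $t>0$. This implies orbital instability in each of $L^2$, $H^1$ and $H^2$.

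\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}, and suppose that $\cL_+$ and $\cL_-$ are not both positive definite, as is the case whenever $\phi$ changes sign. Then every neighborhood of $(\Omega,f,\phi)$ in $\cM$ contains an unstable wave.

More precisely, the neighborhood contains either a wave that is both spectrally unstable and unstable, or a spectrally stable wave for which the above escape occurs within time $C\delta^{2-N}$, for some integer $N\geq3$.
\end{theorem}

The second alternative is the substance of the theorem. Section~\ref{apps} exhibits open subsets of $\cM$ in which it is the only one possible. A first consequence is an exact stability criterion.

\begin{theorem}\label{iff}
Assume Hypothesis~\ref{hyp}, and that $|f|+|sf_s|\le C(1+s)$ for $s\geq0$. The following are equivalent:
\begin{enumerate}
\item all waves in some neighborhood of $(\Omega,f,\phi)$ in $\cM$ are orbitally stable in $H^1$;
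\item $n(\cL_+)=n(\cL_-)=0$ and $\ker\cL_+=\ker\cL_-=\{0\}$.
\end{enumerate}
\end{theorem}

In particular, no open condition on Krein signatures or on normal form coefficients can guarantee the stability of an excited state. A second consequence concerns generic equations.

\begin{theorem}\label{generic}
Let $\varpi\colon[0,\infty)\to[0,\infty)$ be continuous, with $\varpi(0)=0$. For every triple in a residual subset of $\cM$, either $\cL_\pm$ are both positive definite, or there are solutions with $\psi(0)$ arbitrarily $H^2$-close to $\phi$ such that
\[
d(\psi(t))>\varpi\big(\|\psi(0)-\phi\|_{H^2}\big)\quad\text{for some }t>0 .
\]
\end{theorem}

In finite dimensions, the instability of indefinite elliptic equilibria is a well-known problem of Arnold. Douady \cite{D} constructed smooth unstable examples with prescribed nondegenerate Birkhoff normal form, and Fayad \cite{F} constructed analytic ones. See \cite{FPSS} for recent work on their density. These constructions choose the Hamiltonian freely as a function on phase space, whereas we may vary only a domain and a local nonlinearity, and must control infinitely many modes. For the Schr\"odinger equation on a torus, strong instabilities of plane waves and finite gap tori are known in Sobolev norms other than the energy norm \cite{GHHMP,H}. We know of no earlier density theorem for the orbital instability of spectrally stable waves on bounded domains.

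\begin{rem}
Theorem~\ref{main} does not decide the stability of a given excited state of a given equation. The perturbed nonlinearity depends on $x$ and is not cubic, even when $f(x,s)=\pm s$. We also obtain density, not genericity, of unstable waves, because $\epsilon_0$ depends on the perturbation. Theorem~\ref{generic} is the generic statement that we can prove.
\end{rem}

Section~\ref{model} explains the mechanism on a model. Section~\ref{linear} treats the constrained eigenvalue problem, and Section~\ref{nf} the normal form. Theorem~\ref{main} is proved in Section~\ref{proof}, and its consequences in Section~\ref{apps}.

\section{A finite-dimensional model}\label{model}

This section is only motivation. Let $z\in\mathbb C^r$ and $I_a=|z_a|^2$, and consider $i\dot z=\p H/\p\bar z$ with
\[
H=h_1(I)+h_2(I)+\cdots+2\re(cz^k),\qquad h_1(I)=\lambda\cdot I .
\]
Here $h_j$ is homogeneous of degree $j$, and $k$ is a vector of positive integers with odd sum $N$. The actions can move only in the direction $k$. Suppose that $c\ne0$ and
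\begin{equation}\label{flat}
h_j(k)=0\quad\text{for }1\leq j\leq (N-1)/2 .
\end{equation}
Then on the ray $I=\rho^2k$ conservation of energy locks the phase of $cz^k$, and $\dot\rho$ is comparable to $\rho^{N-1}$. The origin is unstable. This resonant mechanism goes back to Levi-Civita and Cherry; see the account in \cite{F}.

The first equation in \eqref{flat} requires frequencies of both signs, and these are supplied by a positive constrained Morse index. The equations of high order can be arranged by changing high Taylor coefficients of the nonlinearity, which costs nothing in a fixed $C^r$ norm. The difficulty lies in the equations $h_2(k)=\dots=h_J(k)=0$ of low order. These express a failure of Nekhoroshev's steepness condition \cite{N}, and a small perturbation seems unable to produce it.

The remedy is to involve further modes. Suppose two high frequencies satisfy $\lambda_l=j\lambda_i+\delta$ with $\delta$ small. Completing the square in
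\[
\delta|z_l|^2+\gamma z_i^j\bar z_l+\bar\gamma\bar z_i^jz_l
\]
leaves the term $-|\gamma|^2I_i^j/\delta$. A very small population of mode $i$ therefore changes $h_j(k)$ by a finite amount, of either sign, and hardly affects the lower orders. We shall do this once for each $j\le J$. This requires finding such resonances within every open subset of $\cM$, without being forced into others.

\section{The constrained eigenvalue problem}\label{linear}

\subsection{Reduction to the constrained space}
Set
\[
V=-f(x,\phi^2)-\omega,\qquad G(x,\sigma)=-\int_0^\sigma\big[f(x,\phi^2+s)-f(x,\phi^2)\big]\,ds ,
\]
and let $\sum_{j\ge2}g_j(x)\sigma^j$ be the Taylor series of $G$. Then $L_-=-\Delta+V$ and $L_+=L_-+4g_2\phi^2$. The function $u=e^{i\omega t}\psi$ solves $iu_t=L_-u+G_\sigma(x,|u|^2-\phi^2)u$.

Conversely, any $V$, $\phi$ and $G=O(\sigma^2)$ with $(-\Delta+V)\phi=0$ determine an $f$. We describe perturbations in terms of these data. The resulting change of $f$ is always multiplied by a fixed cutoff, supported in $|s|<S$ and equal to $1$ near $[0,\max\phi^2]$. This does not affect solutions that stay $H^2$-close to the orbit of $\phi$.

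Let $P$ be the orthogonal projection onto $L^2_c$, let $X=H^2\cap H^1_0\cap L^2_c$, and let $M=\|\phi\|_{L^2}^2$. As in \cite{FGL}, we write functions of mass $M$ near the orbit as
\[
u=e^{i\theta}u_w,\qquad u_w=c_w\phi+w,\qquad c_w=\big(1-\|w\|_{L^2}^2/M\big)^{1/2},\qquad w\in X .
\]
Projecting the equation onto $\phi$ and onto $L_c^2$ gives
\[
\dot\theta=-\frac{\re\ip{G_\sigma u_w}{\phi}}{c_wM},\qquad i\dot w=L_-w+P(G_\sigma u_w)+\dot\theta w .
\]
The second equation is the Hamiltonian system
\begin{equation}\label{red}
i\dot w=\frac{\p\cH}{\p\bar w},\qquad \cH(w)=\ip{L_-w}{w}+\int_\Omega G\big(x,|u_w|^2-\phi^2\big)\,dx .
\end{equation}
Every small solution of \eqref{red} gives a solution of \eqref{nls}, with $d(\psi)\ge\|w\|_{L^2}$. Since $n\le3$, the space $H^2$ is an algebra, so the terms other than $L_-w$ define a smooth map from a ball in $X$ into $X$. In particular \eqref{red} is locally well posed in $X$. For $w=a+ib$, the quadratic part of $\cH$ and the linearized equation are
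\[
\cH_2=\ip{\cL_+a}{a}+\ip{\cL_-b}{b},\qquad \dot a=\cL_-b,\quad\dot b=-\cL_+a .
\]

\subsection{Preliminary reductions}
\begin{lemma}\label{prep}
Under the assumptions of Theorem~\ref{main}, every neighborhood contains a triple for which $\cL_\pm$ are invertible and $n(\cL_+)+n(\cL_-)>0$.
\end{lemma}

\begin{proof}
If $\phi$ has one sign, then $\cL_-$ is positive definite, so $\cL_+$ has a nonpositive eigenvalue. If $\phi$ changes sign, then $\cL_-$ has a negative eigenvalue, and this persists under perturbation.

In the latter case we first remove $\ker\cL_-$. Let $\eta\ge0$ be a nonzero bump function supported in $\{\phi\ne0\}$. Put $\phi_t=e^{t\eta}\phi$, and replace $V$ by $\Delta\phi_t/\phi_t$ on the support of $\eta$. The new operator $L_-^t$ satisfies
\[
\ip{L_-^t e^{t\eta}v}{e^{t\eta}v}=\ip{L_-v}{v}+\int_\Omega(e^{2t\eta}-1)\phi^2|\nabla(v/\phi)|^2 .
\]
The right side has $\phi$ in its kernel. By unique continuation, its $t$-derivative at $t=0$ is positive definite on $\ker\cL_-$. Hence $\ker L^t_-$ is spanned by $\phi_t$ for small $t>0$.

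In both cases we now replace $g_2$ by $g_2-t$. This strictly lowers every eigenvalue of $\cL_+$, which gives the result for small $t>0$.
\end{proof}

When $\cL_\pm$ are invertible, the operator $T=\cL_-\cL_+$ has compact inverse. The eigenvalues $\nu$ of the linearized equation are given by $\nu^2=-\tau$, with $\tau$ an eigenvalue of $T$. They are also eigenvalues of the unconstrained system, as one sees by adding a multiple of $\phi$ to $b$. The next lemma is standard, and we use the method of Grenier \cite{Gr}.

\begin{lemma}\label{lin}
If $T$ has an eigenvalue outside $(0,\infty)$, then the wave is unstable.
\end{lemma}

\begin{proof}
The linear part of \eqref{red} has compact resolvent and generates a group on $X$, so the real parts of its eigenvalues are bounded above. Choose an eigenvalue $\nu$ whose real part $\alpha>0$ exceeds half their supremum. Then $p\nu+q\bar\nu$ lies in the resolvent set whenever $p+q\ge2$. For any $K$ we can therefore solve recursively for an approximate solution
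\[
w_K(t)=\sum_{1\le p+q\le K}e^{(p\nu+q\bar\nu)t}w_{pq}
\]
with residual $O(e^{(K+1)\alpha t})$ in $X$ as $t\to-\infty$. Its leading part is an eigenmode, whose $L^2$ norm is comparable to $e^{\alpha t}$.

Let $w$ solve \eqref{red} with $w(t_0)=w_K(t_0)$. In a fixed ball, the Gronwall rate for the difference is independent of $K$. For large $K$ we get $\|w-w_K\|_X\le Ce^{(K+1)\alpha t}$ on $[t_0,t_1]$, with $C$ and $t_1$ independent of $t_0$. Fix $t_1$ sufficiently negative and let $t_0\to-\infty$.
\end{proof}

By these lemmas, it remains to prove Theorem~\ref{main} under the following assumption, which is in force through Section~\ref{proof}.

\begin{hyp}\label{ell}
The given neighborhood contains a nonempty open set $\cU$ on which $\cL_\pm$ are invertible, $n(\cL_+)+n(\cL_-)>0$, and all eigenvalues of $T$ are positive.
\end{hyp}

\subsection{The frequencies}
The \emph{slice} through a triple is the family obtained by replacing $G$ with $G+v(x)\sigma^2$, for real $v\in C^\infty(\overline\Omega)$. Along a slice $L_-$ is fixed and $L_+$ changes by $4v\phi^2$. A \emph{hypersurface} in a slice is a nonempty set given in an open subset by $\Theta=0$, where $\Theta$ is real analytic with respect to the $C^0$ norm of $v$ and $d\Theta\ne0$. Open subsets and hypersurfaces are Baire spaces. Every smooth $v$ in the tangent space is the velocity of a smooth curve in them.

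If $Tp=\lambda^2p$ with $\lambda\neq 0$, there is a function $\tilde q$ with $L_+p=\lambda\tilde q$ and $L_-\tilde q=\lambda p$. Thus $p$ is smooth and satisfies the differential equation
\begin{equation}\label{local}
L_-L_+p=\lambda^2p .
\end{equation}
By unique continuation for this second-order system, $p$ cannot vanish on an open set. Consequently,
\begin{equation}\label{uc}
\text{no finite product of $\phi$ and eigenfunctions of $T$ vanishes on an open set.}
\end{equation}
An eigenvalue is of \emph{positive} or \emph{negative type} if the form $\ip{\cL_+p}{p}=\lambda^2\ip{\cL_-^{-1}p}{p}$ is positive or negative definite on its eigenspace. Below, ``simple'' means algebraically simple. The next argument adapts the usual proof of generic simplicity \cite{MS,U}.

\begin{lemma}\label{simple}
Let $\Sigma\subset\cU$ be an open subset of a slice, or a hypersurface on which all multiple eigenvalues are of positive type. Then all eigenvalues of $T$ are simple on a residual subset of $\Sigma$.
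\end{lemma}

\begin{proof}
Simplicity of all eigenvalues in $(0,R]$ is an open condition, and we show that it is dense. Work near a point of $\Sigma$, with $R'>R$ not an eigenvalue there. First maximize the number of distinct eigenvalues below $R'$, and then minimize their geometric multiplicities. This gives a relatively open set on which each such eigenvalue $\tau$, and its real eigenspace $\cE$, vary smoothly. Differentiating $\cL_+p=\tau\cL_-^{-1}p$ in a tangent direction $v$, we find
\begin{equation}\label{first}
4\int_\Omega v\phi^2pp'=\dot\tau\,\ip{\cL_-^{-1}p}{p'},\qquad p,p'\in\cE .
\end{equation}
If $\Sigma$ is open, taking $v=1$ shows that $\ip{\cL_-^{-1}\cdot}{\cdot}$ is definite on $\cE$. On a hypersurface we have assumed this for multiple eigenvalues. Definiteness excludes Jordan chains, because $(T-\tau)\tilde p=p$ implies $\ip{\cL_-^{-1}p}{p}=0$.

Suppose $\dim\cE\geq2$, and choose $p,p'$ orthonormal for this form. By \eqref{first}, both $\phi^2pp'$ and $\phi^2(p^2-p'^2)$ annihilate the tangent space, which has codimension at most one. A nontrivial combination of them therefore vanishes. Such a combination is $\phi^2$ times a product of two nonzero elements of $\cE$, contradicting \eqref{uc}.
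\end{proof}

The operator $T^{-1}$ is compact and selfadjoint in the Pontryagin space $H^1_0\cap L^2_c$ with the form $\ip{\cL_+\cdot}{\cdot}$, whose negative index is $\kappa=n(\cL_+)$. By Pontryagin's theorem \cite{B}, it has a nonpositive invariant subspace of dimension $\kappa$. At a triple with simple spectrum no eigenvector is neutral, so this subspace is spanned by $\kappa$ eigenvectors of negative type. These eigenvalues remain simple and of negative type nearby, and we shrink $\cU$ so that this holds throughout. The orthogonal complement of their eigenvectors is a Hilbert space, on which the spectral theorem applies. All other eigenvalues are thus of positive type. We have $\kappa\ge1$, since otherwise both $\cL_\pm$ would be positive.

Define the \emph{frequencies} as the square roots of the eigenvalues of $T$, with the sign given by the type:
\[
\lambda_1<\dots<\lambda_\kappa<0<\lambda_{\kappa+1}\le\lambda_{\kappa+2}\le\cdots .
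\]
They are continuous on $\cU$, because $T^{-1}$ is norm continuous after pulling back to a fixed domain. Choose real eigenfunctions $p_j$ with $\ip{\cL_+p_j}{p_l}=\lambda_j\delta_{jl}$, and put $q_j=\lambda_j^{-1}\cL_+p_j$. Then $\cL_-q_j=\lambda_jp_j$ and $\ip{p_j}{q_l}=\delta_{jl}$.

\begin{lemma}\label{coord}
The formula $w=\sum_j\big[(\re w_j)p_j+i(\im w_j)q_j\big]$ defines a real-linear symplectic isomorphism from $\ell^2$ onto $L^2_c$. It maps $\fh=\{\sum\lambda_j^2|w_j|^2<\infty\}$ onto $X$, and $\cH_2=\sum\lambda_j|w_j|^2$. Moreover, if $N_\Omega$ is the counting function of the Dirichlet Laplacian, then
\begin{equation}\label{count}
N_\Omega(t-C)-C\le\#\{j:\lambda_j<t\}\le N_\Omega(t+C)+C .
\end{equation}
\end{lemma}

\begin{proof}
The $|\lambda_j|^{-1/2}p_j$ form a complete orthonormal system in the Pontryagin space, hence a Riesz basis of $H^1_0\cap L_c^2$. The $|\lambda_j|^{-1/2}q_j$ do the same for the form of $\cL_-$; they are complete because the $p_j$ are. Applying $\cL_\mp$ shows that $\{|\lambda_j|^{1/2}p_j\}$ and $\{|\lambda_j|^{1/2}q_j\}$ are Riesz bases of the dual space. By interpolation, $\{p_j\}$ and $\{q_j\}$ are Riesz bases of $L^2_c$. Applying $\cL_\pm^{-1}$ gives the claim about $X$. Biorthogonality gives the symplectic property and the formula for $\cH_2$.

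The number of frequencies in $(0,t)$ is the maximal dimension of a subspace of the positive complement on which $\ip{\cL_+a}{a}<t^2\ip{\cL_-^{-1}a}{a}$. Let $C_0=\|\cL_+-\cL_-\|$. With an error bounded independently of $t$, we may replace that complement by the spectral subspace of $\cL_-$ for $(C_0+1,\infty)$. There we compare $\cL_+$ with $\cL_-\pm C_0$. The count lies between the numbers of eigenvalues $E$ of $\cL_-$ satisfying $E(E\pm C_0)<t^2$, up to a bounded error. Since $V$ is bounded, \eqref{count} follows.
\end{proof}

\subsection{Independence of the frequencies}
For a simple eigenvalue, \eqref{first} reads
\begin{equation}\label{dl}
d\lambda_j(v)=\frac12\int_\Omega Wp_j^2,\qquad W=4v\phi^2 .
\end{equation}
Generic independence of squared eigenfunctions is known for Schr\"odinger operators \cite{MS,PS}. We need it on every hypersurface, since we will impose one resonance and must avoid all others. For this we use the second variation.

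\begin{lemma}\label{rank}
Consider finitely many simple eigenvalues $\lambda_j^2$, and real numbers $c_j$ that are not all zero. The bilinear form $\sum c_j\,d^2\lambda_j$ on the slice has infinite rank.
\end{lemma}

\begin{proof}
Take a ball $B\Subset\Omega$ on which $\phi$ and these $p_j$ do not vanish, and let $W\in C_c^\infty(B)$. By \eqref{dl}, the form is represented by the operator $\mathcal KW=\sum c_jp_j\dot p_j$, where $\dot p_j$ is the variation of $p_j$. This operator extends continuously to $W\in L^2(B)$. Differentiating \eqref{local} gives
\[
(L_-L_+-\lambda_j^2)\dot p_j=-L_-(Wp_j)+2\lambda_j\dot\lambda_jp_j .
\]
Let $Q_m$ be a local parametrix of $(L_-L_+)^{m+1}$, composed on the right with $L_-$. It is a classical pseudodifferential operator with principal symbol $|\xi|^{-2-4m}$. Up to an operator with smooth values, $-\mathcal K$ is a pseudodifferential operator $\Psi$ whose kernel has the asymptotic expansion
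\[
\sum_{m\geq0}B_m(x,y)Q_m(x,y),\qquad B_m(x,y)=\sum_jc_j\lambda_j^{2m}p_j(x)p_j(y)=(L_-L_+)_x^mB_0(x,y).
\]
If the form had finite rank, $\Psi$ would map compactly supported $L^2$ functions to smooth ones. It therefore suffices to show that $\Psi$ has a nonzero principal symbol of some finite order.

The $\lambda_j^2$ are distinct. By Vandermonde's determinant, for each $y\in B$ some $B_m(y,y)$ is nonzero. Hence $B_0(\cdot,y)$ vanishes only to finite order at $y$. Let $d$ be the least such order over $y\in B$, and let $b_y(x-y)$ be the Taylor term of degree $d$. For $4m\le d$,
\[
B_m(x,y)=(\Delta^{2m}b_y)(x-y)+O(|x-y|^{d-4m+1}).
\]
Multiplying a kernel by $(x-y)^\alpha$ applies $(i\p_\xi)^\alpha$ to its symbol. Thus $\Psi$ has order at most $-2-d$, and its symbol of that order is
\begin{equation}\label{symb}
\sum_{4m\le d}(\Delta^{2m}b_y)(i\p_\xi)\,|\xi|^{-2-4m}.
\end{equation}

Write $b_y=\sum_{2a+\ell=d}|x|^{2a}Y_\ell(x)$, with $Y_\ell$ harmonic and homogeneous of degree $\ell$. Then $\Delta^{2m}(|x|^{2a}Y_\ell)$ is a positive multiple of $|x|^{2a-4m}Y_\ell$ if $2m\le a$, and is zero otherwise. We also have
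\begin{align*}
Y_\ell(\p_\xi)|\xi|^{-s}&=(-1)^\ell s(s+2)\cdots(s+2\ell-2)\,Y_\ell(\xi)|\xi|^{-s-2\ell},\\
\Delta\big(Y_\ell(\xi)|\xi|^{-s-2\ell}\big)&=(s+2\ell)(s+2-n)\,Y_\ell(\xi)|\xi|^{-s-2\ell-2}.
\end{align*}
Since $s\ge2$ and $n\le3$, all contributions of a given $Y_\ell$ to \eqref{symb} have the same sign. On $|\xi|=1$, the symbol is therefore $(-i)^d\sum_\ell C_\ell Y_\ell(\xi)$ with every $C_\ell>0$. This is nonzero whenever $b_y\ne0$.
\end{proof}

An \emph{integer relation} is a finitely supported integer vector $m$ with $\sum m_j\lambda_j=0$.

\begin{prop}\label{indep}
Let $\Sigma\subset\cU$ be an open subset of a slice, or a hypersurface. On a residual subset of $\Sigma$:
\begin{enumerate}
\item all eigenvalues of $T$ are simple;
\item any finite number of the slice differentials $d\lambda_j$ are linearly independent;
\item the group of integer relations has rank at most the codimension of $\Sigma$.
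\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Lemma~\ref{simple}. Fix a finite set of indices. On an open dense subset of $\Sigma$ the corresponding eigenvalues are simple and their differentials have locally constant rank. If this rank is not maximal, then locally $\sum c_j\,d\lambda_j=0$ along $\Sigma$, with smooth coefficients that do not all vanish. Differentiating in a tangent direction $v$ shows that $\sum c_j\,d^2\lambda_j(v,\cdot)$ lies in the span of the $d\lambda_j$. This contradicts Lemma~\ref{rank}, and proves (2).

Next, any given linearly independent relations hold on a closed subset of $\Sigma$. If that subset has interior, their differentials annihilate the tangent space there. By (2), their number is at most the codimension. There are countably many integer vectors, so (3) follows.
\end{proof}

We call such points \emph{generic} in $\Sigma$.

\subsection{Creating a resonance}
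We use two published results. By Ivrii's theorem \cite{I}, if the periodic billiard trajectories of a smooth bounded domain have measure zero, then
\begin{equation}\label{weyl}
N_\Omega(t)=a_n|\Omega|\,t^{n/2}-b_n|\p\Omega|\,t^{(n-1)/2}+o(t^{(n-1)/2}),
\end{equation}
with positive constants $a_n,b_n$. By a theorem of Petkov and Stojanov \cite{PSt}, a $C^\infty$-generic domain has only finitely many periodic reflecting rays with any given number of reflections. Hence \eqref{weyl} holds for a dense set of domains.

\begin{prop}\label{res}
Let $\cU'\subset\cU$ be nonempty and open, and let $J\ge2$ be an integer. There are arbitrarily large indices $i<l$, and a triple in $\cU'$, at which $\delta:=\lambda_l-J\lambda_i$ vanishes, all eigenvalues of $T$ are simple, $d\delta\ne0$ along the slice, and every integer relation is a multiple of this one.
\end{prop}

\begin{proof}
\emph{Step 1: $\delta$ takes both signs.} Fix a triple in $\cU'$. As $\ker L_-$ is one-dimensional, $\phi$ continues as an eigenfunction under small deformations of the domain. After subtracting its eigenvalue from $V$, we obtain a continuous family of triples, parametrized by a convex neighborhood of $\chi$. The ratio $|\p\Omega|/|\Omega|^{1-1/n}$ is continuous and not locally constant. We can thus find a path $D_t\in\cU'$, $0\le t\le1$, whose endpoints satisfy \eqref{weyl} and have different ratios.

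Since $t^{n/2-1}=o(t^{(n-1)/2})$, the frequencies obey the same two-term law by \eqref{count}. Inverting it, we get at each endpoint
\[
(a_n|\Omega|)^{1/n}\sqrt{\lambda_j}=j^{1/n}+\beta+o(1),
\]
where $\beta$ is a fixed positive multiple of the above ratio. Hence $\delta$ has the sign of
\[
l^{1/n}-\sqrt J\,i^{1/n}-(\sqrt J-1)\beta+o(1).
\]
The gaps in the sequence $l^{1/n}$ tend to zero. For large $i$ we may therefore choose $l$ so that $l^{1/n}-\sqrt J\,i^{1/n}$ is close to $(\sqrt J-1)(\beta_0+\beta_1)/2$, where $\beta_0\neq\beta_1$ are the two values of $\beta$. Then $\delta$ has opposite signs at $D_0$ and $D_1$.

\emph{Step 2: $\delta$ takes both signs on one slice.} Choose a convex open neighborhood $\mathcal V$ of $v=0$ that gives a subset of $\cU'$ in the slice through every $D_t$. The set of $t$ for which $\delta>0$ somewhere on $\mathcal V$ is open and nonempty, and so is the corresponding set for $\delta<0$. By Proposition~\ref{indep} these sets cover $[0,1]$, so they meet. Fix $t$ in both.

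\emph{Step 3: $\delta$ vanishes on a hypersurface.} The closures $F_\pm$ of $\{\pm\delta>0\}$ cover the connected set $\mathcal V$, so $Z=F_+\cap F_-$ is nonempty. Near a point of $Z$, define
\[
\Theta_0=\prod_{a,b}(\lambda_a^2-J^2\lambda_b^2),
\]
where $a$ and $b$ range over the indices whose frequencies equal $\lambda_l$ and $\lambda_i$, respectively, at that point. This function is symmetric in each cluster of eigenvalues, and hence analytic in $v\in C^0$. It vanishes on $Z$, and by Proposition~\ref{indep} it vanishes on no open set.

Choose a point of $Z$ at which its order of vanishing $m$ is least, and a smooth direction $v$ with $\p_v^m\Theta_0\neq0$ there. Nearby, $Z$ lies in the hypersurface $\Sigma=\{\p_v^{m-1}\Theta_0=0\}$. Take a connected neighborhood in which $\Sigma$ is a graph. If $Z$ omitted a point of $\Sigma$, the complement of $Z$ in this neighborhood would be connected. But that complement is the disjoint union of the two nonempty, relatively closed sets $F_\pm\setminus Z$. Hence $\Sigma\subset Z\subset\{\delta=0\}$ locally, and any generic point of $\Sigma$ has the required properties.
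\end{proof}

\section{The constrained normal form}\label{nf}

\subsection{Construction of the normal form}
Let $\cS$ be a finite set of indices belonging to simple eigenvalues. In the coordinates of Lemma~\ref{coord}, write
\[
z=(w_a)_{a\in\cS},\qquad \zeta=(w_b)_{b\notin\cS},\qquad I_a=|z_a|^2,\qquad m\cdot\lambda=\sum_{a\in\cS}m_a\lambda_a .
\]
We use the method of Lie transforms; compare \cite{BG}. Call a real function on a ball in $\fh$ \emph{regular} if its gradient is a smooth map into $\fh$. The function $\cH-\cH_2$ is regular. The Hessian of a regular function is symmetric and bounded on $\fh$. It is therefore bounded on $\fh^*$ and, by interpolation, on $\ell^2$.

The time-one map $\Phi$ of a regular homogeneous polynomial $F$ of degree at least three is thus a local symplectic diffeomorphism of $\fh$, whose differential extends continuously to $\ell^2$. If $\{\cH_2,F\}$ is regular, then so is $\cH\circ\Phi-\cH_2$, and $\Phi$ conjugates the two flows. We consider three kinds of monomials, together with their conjugates, and their divisors:
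\[
\begin{array}{lll}
\text{(i)}&z^\alpha\bar z^\beta,&(\alpha-\beta)\cdot\lambda;\\
\text{(ii)}&z^\alpha\bar z^\beta\zeta_b,&(\alpha-\beta)\cdot\lambda+\lambda_b;\\
\text{(iii)}&z^\alpha\bar z^\beta\zeta_b\zeta_{b'},&(\alpha-\beta)\cdot\lambda+\lambda_b+\lambda_{b'}.
\end{array}
\]

\begin{lemma}\label{birk}
For each $K$, a finite composition of such maps removes from $\cH$ all terms of types \textup{(i)} and \textup{(ii)} that have degree between $3$ and $K$ and nonzero divisor. If no term of type \textup{(ii)} remains in these degrees and no divisor of type \textup{(iii)} vanishes, a further composition removes the terms of type \textup{(iii)} through degree $K$, without changing those of type \textup{(i)}.
\end{lemma}

\begin{proof}
Proceed by increasing degree. The generator is obtained by dividing each coefficient by $\pm i$ times its divisor, so we need only check that it is regular. Since $\lambda_b\to+\infty$, the nonzero divisors for fixed $\alpha,\beta$ are bounded away from zero. This settles types (i) and (ii).

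For type (iii), let $\mu=(\alpha-\beta)\cdot\lambda$. The coefficients form a matrix $A$ that is bounded on $\fh$. Each of the finitely many rows and columns with $\lambda_b\le|\mu|+1$ is multiplied by a bounded sequence. The remaining block becomes
\[
\int_0^\infty e^{-t\mu}e^{-t\Lambda}Ae^{-t\Lambda}\,dt,\qquad\Lambda=\operatorname{diag}(\lambda_b),
\]
which is bounded on $\fh$. These last generators are quadratic in $(\zeta,\bar\zeta)$, so through degree $K$ they create only terms that are $O(\zeta^2)$.
\end{proof}

Call a triple $(\cS,K)$-\emph{nonresonant} if the eigenvalues indexed by $\cS$ are simple, and if $m\cdot\lambda\ne0$ and $m\cdot\lambda+\lambda_b\ne0$ for $0<|m|\le K$ and $b\notin\cS$. Here $|m|=\sum|m_a|$. This is an open condition. For an $(\cS,2J)$-nonresonant triple, the normal form through degree $2J$ is
\begin{equation}\label{bnf}
h_1(I)+\dots+h_J(I)+O(\zeta^2),
\end{equation}
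where $h_j$ is homogeneous of degree $j$ and $h_1(I)=\lambda\cdot I$.

\begin{lemma}\label{hj}
\begin{enumerate}
\item The $h_j$ do not depend on the choice of generators. If $\cS\subset\cS'$ and both are defined, the $h_j$ for $\cS$ are the restrictions of those for $\cS'$.
\item The $h_j$ depend continuously on the triple.
\item Adding $v(x)\sigma^d$ to $G$, with $d\geq3$, does not change the normal form below degree $d$. In degree $d$ it adds the retained monomials of
\begin{equation}\label{add}
\int_\Omega v\,\phi^d\Big(\sum_j(w_j+\bar w_j)p_j\Big)^d .
\end{equation}
In particular, adding $t\sigma^{2j}$ adds $t\,C_j(k)$ to $h_j(k)$, where $C_j(k)>0$ for every vector $k$ with positive entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the space of polynomials that are the sum of a function of $I$ and a term $O(\zeta^2)$. The bracket of two elements of $\mathfrak a$ is $O(\zeta^2)$. Through degree $2J$, two normalizations differ by Lie transforms with homogeneous generators $F_3,F_4,\dots$. If $F_3,\dots,F_{d-1}\in\mathfrak a$, they preserve the form \eqref{bnf} and the $h_j$. It follows that $\{\cH_2,F_d\}\in\mathfrak a$, and nonresonance gives $F_d\in\mathfrak a$. This proves uniqueness. A normal form for $\cS'$ is also one for $\cS$, which completes (1).

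The generators of types (i) and (ii) have finitely many coefficients, in $\mathbb C$ or in the complexification of $X$. They are computed from the Taylor coefficients of $\cH$ using spectral projections for simple eigenvalues and the resolvent of the linearized operator, restricted to the other modes, at the points $i\,m\cdot\lambda$. After pulling back to a fixed domain, all of these depend continuously on the triple. This proves (2).

For (3), note that $|u_w|^2-\phi^2=\phi\sum(w_j+\bar w_j)p_j+O(w^2)$, and that the generators of degree less than $d$ are unchanged. Finally,
\[
C_j(k)=\sum_{|\alpha|=j}\frac{(2j)!}{(\alpha!)^2}\,k^\alpha\int_\Omega\phi^{2j}\prod_{a\in\cS}p_a^{2\alpha_a}>0 . \qedhere
\]
\end{proof}

\subsection{Cancelling the low-order terms}
A zero of a smooth map is \emph{regular} if the differential there is surjective. Regular zeros persist under $C^1$-small perturbations.

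\begin{prop}\label{cancel}
For every $J\ge1$ there are a finite set $\cS$ and a nonempty open set $\cU_J\subset\cU$ of $(\cS,2J)$-nonresonant triples, on which $(h_1,\dots,h_J)$ has a regular zero $k\in(0,\infty)^\cS$.
\end{prop}

\begin{proof}
The conclusion is an open condition, so it is enough to find one such triple. For $J=1$, take a generic point of a slice and $\cS=\{1,\kappa+1\}$. The linear form $h_1$ has a positive regular zero because $\lambda_1<0<\lambda_{\kappa+1}$.

Suppose that $\cS$ and $\cU_{J-1}$ have been found. Proposition~\ref{res} gives a triple $D\in\cU_{J-1}$ and indices $i,l\notin\cS$ such that $\delta=\lambda_l-J\lambda_i=0$ generates all integer relations. Put $\cS'=\cS\cup\{i\}$. For triples near $D$, normalize relative to $\cS'$ through degree $2J$, but retain the monomials whose divisors vanish at $D$. The proof of Lemma~\ref{hj}(2) shows that the result is continuous near $D$. It has the form
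\begin{equation}\label{partial}
\sum_{j\le J}\tilde h_j(I)+\big(\gamma z_i^J\bar\zeta_l+\bar\gamma\bar z_i^J\zeta_l\big)+R_1+O(\zeta^2),
\end{equation}
where $R_1$ is linear in $(\zeta,\bar\zeta)$ and has degree at least $J+2$.

When $\delta\ne0$ we can complete the normalization. The new generators are linear in $(\zeta,\bar\zeta)$, and have degree at least $J+1$. Each bracket with one of them raises the total degree by at least $J-1$. A term independent of $\zeta$ arises either from one bracket with a term linear in $\zeta$, or from at least two brackets. Its degree is therefore at least $2J$. Equality occurs only for the generator that removes the displayed term of \eqref{partial}, bracketed once with that term or twice with $\cH_2$. Computing these two brackets, or completing the square as in Section~\ref{model}, gives
\begin{equation}\label{pole}
h_j=\tilde h_j\quad(j<J),\qquad h_J=\tilde h_J-\frac{|\gamma|^2}{\delta}I_i^J .
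\end{equation}
Since $d\delta\neq0$, continuity and Lemma~\ref{hj}(1) show that for $j<J$ the restriction of $\tilde h_j$ to $I_i=0$ is the old $h_j$, also at $D$.

We now make two small changes to $D$. They keep it in $\cU_{J-1}$ and do not affect the linearization. By \eqref{add}, adding $v\sigma^{J+1}$ changes $\gamma$ by $(J+1)\int v\phi^{J+1}p_i^Jp_l$. In view of \eqref{uc}, we can arrange $\gamma\ne0$. Let $k$ be a positive regular zero of $(h_1,\dots,h_{J-1})$ for the resulting triple. By adding a small multiple of $\sigma^{2J}$ we arrange $\tilde h_J(k,0)\ne0$, without changing $\gamma$ or the lower $h_j$.

Finally, move along the slice so that $\delta$ is small and has the sign of $\tilde h_J(k,0)$. The new triple is $(\cS',2J)$-nonresonant. Substitute $I=(k',|\delta|^{1/J}y)$ in \eqref{pole}. As $\delta\to0$, the map $(h_1,\dots,h_J)$ converges locally in $C^1$ to
\[
(k',y)\longmapsto\big(h_1(k'),\dots,h_{J-1}(k'),\ \tilde h_J(k',0)-\operatorname{sgn}(\delta)|\gamma|^2y^J\big).
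\]
This map has a regular zero with $k'=k$ and $y>0$, which persists for small $\delta\neq 0$.
\end{proof}

\section{The instability theorem}\label{proof}

\subsection{Drift along a resonance}
We now show that the mechanism of Section~\ref{model} survives in the full equation. The other modes may have arbitrarily small frequency differences, so we do not control them individually. We control their total action, for which only sums of frequencies matter.

\begin{prop}\label{drift}
Suppose that the frequencies are real and have the properties in Lemma~\ref{coord}, that $T$ has simple spectrum, and that the integer relations are the multiples of a vector $k$ supported on $\cS$. Suppose also that $k_a>0$ for all $a\in\cS$, and that $N=|k|\ge3$ is odd. If \eqref{flat} holds, and the coefficient $c$ of $z^k$ in the normal form is nonzero, then the wave is unstable, with escape time $O(\delta^{2-N})$.
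\end{prop}

\begin{proof}
Apply both parts of Lemma~\ref{birk} with $K=4N$. The Hamiltonian becomes
\[
H_0(z)+\ip{(\Lambda+B(z))\zeta}{\zeta}+R,\qquad\Big\|\frac{\p R}{\p\bar w}\Big\|_{\fh}\le C\big(|z|^{4N}+\|\zeta\|_\fh^2\big).
\]
Here $B(z)$ is a polynomial in $(z,\bar z)$ that vanishes at $0$. Its values are Hermitian operators, bounded on both $\fh$ and $\ell^2$. The polynomial $H_0$ contains only monomials $z^\alpha\bar z^\beta$ with $\alpha-\beta\in\Z k$, and
\begin{equation}\label{H0}
H_0=\sum_{j\le(N-1)/2}h_j(I)+2\re(cz^k)+O(|z|^{N+1}).
\end{equation}
The equations of motion are
\begin{equation}\label{eqs}
i\dot z=\frac{\p H_0}{\p\bar z}+r_1,\qquad i\dot\zeta=(\Lambda+B(z))\zeta+r_2,\qquad|r_1|+\|r_2\|_\fh\le C\big(|z|^{4N}+\|\zeta\|_\fh^2\big).
\end{equation}

Along a small solution, $A(t)=\Lambda+B(z(t))$ is selfadjoint and $\dot A$ is uniformly bounded on $\ell^2$. Its propagator $U(t,s)$ is therefore unitary on $\ell^2$. If $i\dot\xi=A\xi$, then $A\xi$ solves the same equation with the forcing $i\dot A\xi$. It follows that
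\begin{equation}\label{U}
\|U(t,s)\|_{\fh\to\fh}\le C(1+|t-s|).
\end{equation}

Fix $a\in\cS$, and define
\[
\rho^2=I_a/k_a,\qquad E=I-\rho^2k,\qquad c_0=|c|\prod_{a'\in\cS}k_{a'}^{k_{a'}/2}.
\]
The flow of $H_0$ conserves both $E$ and $H_0$. Choose initial data with $\zeta=0$, $I=\rho_0^2k$ and $cz^k=-ic_0\rho_0^N$. We claim that there is $\rho_1>0$, independent of $\rho_0<\rho_1$, such that
\begin{equation}\label{boot}
\|\zeta\|_\fh\le\rho^{2N},\qquad|E|\le\rho^{N+1},\qquad\dot\rho\ge\tfrac12c_0\rho^{N-1}
\end{equation}
for as long as $\rho\le\rho_1$.

Suppose \eqref{boot} holds on $[0,t]$. Then $|z|$ is comparable to $\rho$, and the errors in \eqref{eqs} are $O(\rho^{4N})$. The last inequality in \eqref{boot} gives, for $0\le s\le t$ and $m>N-2$,
\[
1+t-s\le C\rho(s)^{2-N},\qquad\int_0^t\rho(s)^m\,ds\le C\rho(t)^{m-N+2}.
\]
Duhamel's formula and \eqref{U} yield
\[
\|\zeta(t)\|_\fh\le C\int_0^t\rho^{3N+2}\,ds\le C\rho(t)^{2N+4}.
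\]
Similarly,
\[
|E(t)|+|H_0(z(t))-H_0(z(0))|\le C\int_0^t\rho^{4N}\,ds\le C\rho(t)^{3N+2}.
\]
For small $\rho_1$ these strictly improve the first two bounds in \eqref{boot}.

By \eqref{flat} and \eqref{H0}, we have $H_0(z(0))=O(\rho_0^{N+1})$ and $\sum h_j(I)=O(|E|)$. Hence $\re(cz^k)=O(\rho^{N+1})$, whereas $|cz^k|=c_0\rho^N(1+O(\rho))$. On the other hand, \eqref{eqs} gives
\[
\rho\dot\rho=-\im(cz^k)+O(\rho^{N+1}).
\]
Since $\dot\rho>0$, we conclude that $\dot\rho=c_0\rho^{N-1}(1+O(\rho))$, which improves the third bound. All three bounds are strict at $t=0$, so the claim follows by continuity.

The solution therefore stays in a small ball of $\fh$, and reaches $\rho=\rho_1$ within time $C\rho_0^{2-N}$. The normalizing map is tangent to the identity. In the original variables we thus have $\|\psi(0)-\phi\|_{H^2}\le C\rho_0$, while $d(\psi)\ge\rho_1/C$ at the final time.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
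By Lemmas~\ref{prep} and \ref{lin}, we may assume Hypothesis~\ref{ell}. We may also assume that the given neighborhood is defined by strict bounds on finitely many derivatives. Fix $J\geq 2$ so large that it is open with respect to changes of $G$ in the $C^{2J}$ norm.

Take $\cS$ and $\cU_J$ from Proposition~\ref{cancel}. Let $D\in\cU_J$ be generic in its slice, and let $k_*$ be a positive zero of $(h_1,\dots,h_J)$ at $D$, normalized by $|k_*|=1$. For each large prime $N$, round $Nk_*$ to a vector $k$ of positive integers with sum $N$. Then $k$ is primitive, and $k/N\to k_*$ as $N\to\infty$.

\emph{The resonance.} By Proposition~\ref{indep}(2), the map $v\mapsto(\lambda_a)_{a\in\cS}$ is a submersion at $D$. Since $k_*\cdot\lambda=0$ at $D$, the equation $k\cdot\lambda=0$ defines hypersurfaces in the slice that pass arbitrarily close to $D$ as $N\to\infty$. Choose generic points $D_N\to D$ on them. At $D_N$ the spectrum of $T$ is simple, and the integer relations are exactly the multiples of $k$. None of the remaining changes affects the linearization.

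\emph{Orders $2$ to $J$.} By Lemma~\ref{hj}(2), the numbers $h_j(k/N)$ at $D_N$ tend to zero for $2\leq j\le J$. Add $t_2\sigma^4+\dots+t_J\sigma^{2J}$ to $G$. By Lemma~\ref{hj}(3), the equations $h_j(k/N)=0$ form a triangular system for the $t_j$, whose diagonal entries converge to $C_j(k_*)>0$. Solving successively and using continuity, we get $t_j\to0$. Fix $N>2J$ so large that the corrected triple lies in $\cU_J$.

\emph{Higher orders.} Let $\eta$ be a cutoff function equal to $1$ near $0$. For $d\ge2J+1$ and smooth $v$, the function $v(x)\sigma^d\eta(\sigma/\epsilon)$ has Taylor series $v\sigma^d$ at $\sigma=0$. Its $C^{2J}$ norm is $O(\epsilon)$. We can therefore change the coefficients $g_{2J+1},\dots,g_N$ arbitrarily without leaving the given neighborhood.

The triple is $(\cS,N-1)$-nonresonant. By Lemma~\ref{hj}(3), we can choose $g_{2j}$ successively so that $h_j(k)=0$ for $J<j\le(N-1)/2$. Lastly, adding $v\sigma^N$ changes the coefficient of $z^k$ by
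\[
\frac{N!}{k!}\int_\Omega v\,\phi^N\prod_{a\in\cS}p_a^{k_a},
\]
and leaves the lower degrees unchanged. By \eqref{uc} we can make this coefficient nonzero. The resulting wave is spectrally stable, and Proposition~\ref{drift} applies to it. \qed

\section{Applications}\label{apps}

\subsection{The stability criterion}
\begin{proof}[Proof of Theorem~\ref{iff}]
Condition (2) is open in $\cM$. The growth assumption holds throughout $\cM$ and makes the energy $C^2$ on $H^1_0$. By \eqref{red}, each wave satisfying (2) is a strict local minimizer of the energy at fixed mass, modulo phase, with coercive Hessian. It is therefore orbitally stable by the energy method \cite{GSS,W}. The converse is Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The space $\cM$ is a closed subset of an open subset of a Fr\'echet space, so it is a Baire space. Let $\cM_+$ be the open set on which both $\cL_\pm$ are positive definite. Let $\mathcal G_m$ be the set of triples that have a solution with $\|\psi(0)-\phi\|_{H^2}<1/m$ satisfying the inequality in the theorem.

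The pulled-back Laplacians have the common domain $H^2\cap H^1_0$, and depend continuously on $\chi$ as operators from this space to $L^2$. Their groups are therefore strongly continuous in $\chi$ on $H^2\cap H^1_0$. By Duhamel's formula, solutions on compact time intervals depend continuously on the triple and the initial data. Thus $\mathcal G_m$ is open. It contains every unstable wave, so $\cM_+\cup\mathcal G_m$ is dense by Theorem~\ref{main}. The intersection of these sets over $m$ is the required residual set.
\end{proof}

\subsection{Small excited states}
We finish with waves whose instability cannot be detected by linear theory. Let $E_1<E_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$, and fix $m\ge2$. Assume that $E_1,\dots,E_m$ are simple, and that $E_a+E_b\neq2E_m$ whenever $a<m<b$. For $f(x,s)=\pm s$, a branch of small sign-changing standing waves bifurcates from the $m$th eigenfunction.

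In the limit of zero amplitude, both $\cL_\pm$ become $-\Delta-E_m$ on the orthogonal complement of that eigenfunction. Thus $n(\cL_+)=n(\cL_-)=m-1$, and the eigenvalues $(E_m-E_a)^2$ of $T$ with $a<m$ are simple and of negative type. These properties persist for small amplitude, and for all nearby triples. The $m-1$ corresponding eigenvectors account for all negative directions of both $\ip{\cL_+\cdot}{\cdot}$ and $\ip{\cL_-^{-1}\cdot}{\cdot}$. Both forms are then positive on the complement, and the spectrum of $T$ is positive.

Each sufficiently small wave on the branch therefore has a neighborhood in $\cM$ consisting entirely of spectrally stable waves. By Theorem~\ref{main}, unstable waves are dense in that neighborhood.

\begin{thebibliography}{99}

\bibitem{AW} N. Ackermann and T. Weth, \emph{Unstable normalized standing waves for the space periodic NLS}, Anal. PDE \textbf{12} (2019).

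\bibitem{BG} D. Bambusi and B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. \textbf{135} (2006).

\bibitem{B} J. Bogn\'ar, \emph{Indefinite inner product spaces}, Springer, 1974.

\bibitem{CM} G. Cox and J. L. Marzuola, \emph{A symplectic perspective on constrained eigenvalue problems}, arXiv:1709.06906.

\bibitem{C} S. Cuccagna, \emph{On instability of excited states of the nonlinear Schr\"odinger equation}, Phys. D \textbf{238} (2009).

\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, \emph{Spectra of positive and negative energies in the linearized NLS problem}, Comm. Pure Appl. Math. \textbf{58} (2005).

\bibitem{D} R. Douady, \emph{Stabilit\'e ou instabilit\'e des points fixes elliptiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem{FGL} E. Faou, L. Gauckler and C. Lubich, \emph{Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger equation on a torus}, Comm. Partial Differential Equations \textbf{38} (2013).

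\bibitem{F} B. Fayad, \emph{Lyapunov unstable elliptic equilibria}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{FPSS} B. Fayad, J. Paradela, M. Saprykina and T. M.-Seara, \emph{On the density of Lyapunov unstable elliptic equilibria}, arXiv:2609.03722.

\bibitem{GP} T. Gallay and D. Pelinovsky, \emph{Orbital stability in the cubic defocusing NLS equation: I. Cnoidal periodic waves}, J. Differential Equations \textbf{258} (2015).

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{G} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{41} (1988).

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987).

\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero and M. Procesi, \emph{Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite gap tori for the 2D cubic NLS equation}, J. Eur. Math. Soc. \textbf{25} (2023).

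\bibitem{H} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{211} (2014).

\bibitem{I} V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980).

\bibitem{J} C. K. R. T. Jones, \emph{An instability mechanism for radially symmetric standing waves of a nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{71} (1988).

\bibitem{KKS} T. Kapitula, P. G. Kevrekidis and B. Sandstede, \emph{Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems}, Phys. D \textbf{195} (2004).

\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky and A. Saxena, \emph{When linear stability does not exclude nonlinear instability}, Phys. Rev. Lett. \textbf{114} (2015).

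\bibitem{MS} P. Mason and M. Sigalotti, \emph{Generic controllability properties for the bilinear Schr\"odinger equation}, Comm. Partial Differential Equations \textbf{35} (2010).

\bibitem{N} N. N. Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems}, Russian Math. Surveys \textbf{32} (1977).

\bibitem{O} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. \textbf{261} (2011).

\bibitem{PSt} V. Petkov and L. Stojanov, \emph{On the number of periodic reflecting rays in generic domains}, Ergodic Theory Dynam. Systems \textbf{8} (1988).

\bibitem{PS} Y. Privat and M. Sigalotti, \emph{The squares of the Laplacian--Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010).

\bibitem{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976).

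\bibitem{W} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. \textbf{39} (1986).

\end{thebibliography}

\end{document}
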